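\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbn}{\mathbb N}
\newcommand{\vep}{\varepsilon}
\newcommand{\scrS}{\mathscr S}
\newcommand{\scrL}{\mathscr L}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Subexponential Sums of Random Vectors]
{Subexponential Sums of Random Vectors and Infinite Divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{heavy tails, subexponential distribution, infinitely
divisible process, subadditive functional, convolution root, ruin
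probability}

\begin{abstract}
We prove that the norm of a sum of independent random vectors is
subexponential if and only if the largest norm of a term is
subexponential. Likewise, a subadditive functional of an infinitely
divisible process is subexponential if and only if its tail under the
L\'evy measure is. This gives the converse to a theorem of Rosi\'nski
and Samorodnitsky, and extends the equivalence found by Embrechts,
Goldie and Veraverbeke from the half-line to every separable Banach
space. The third condition in their theorem, tail equivalence, is shown
to characterize subexponentiality only for half-spaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A sum of independent heavy tailed random variables is expected to be
large only when one of its terms is large. The distributions for which
this is true were singled out by Chistyakov \cite{Ch}. A law on
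$[0,\infty)$ with unbounded support is called subexponential if two
independent random variables $Y_1,Y_2$ with this law satisfy
\begin{equation} \label{e:def}
P(Y_1+Y_2>t)\sim 2P(Y_1>t) \quad \text{as $t\to\infty$.}
\end{equation}
A basic theorem about this class is due to Embrechts, Goldie and
Veraverbeke \cite{EGV}. For an infinitely divisible random variable
$X\geq 0$ with L\'evy measure $\nu$, put $G(t)=P(X>t)$ and
$H(t)=\nu((t,\infty))$. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $G$ is a subexponential tail;
\item[(ii)] $H$ is a subexponential tail;
\item[(iii)] $G(t)\sim H(t)$ as $t\to\infty$.
\end{enumerate}
The step from (ii) to (i) and (iii) computes the tail of a model from
its jumps. The step from (i) to (ii) goes in the opposite direction. It
says that a subexponential tail of the sum cannot be created by the
summation, and must already be present in the jumps.

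For a random vector or a stochastic process $X$, the quantity of
interest is usually a functional $\varphi(X)$ such as a norm, the
supremum of the path, or the capital needed to avoid ruin. The two tails
to be compared are then
\begin{equation} \label{e:GH}
G(t)=P\bigl(\varphi(X)>t\bigr), \qquad
H(t)=\nu\bigl(\{x:\,\varphi(x)>t\}\bigr).
\end{equation}
In 1993 Rosi\'nski and Samorodnitsky \cite{RS} proved that (ii) implies
(i) and (iii) for a large class of subadditive functionals. This leaves
the question whether their assumption (ii) is necessary. We know of no
earlier answer, even for the Euclidean norm in the plane. The difficulty
is that $\varphi(X)$ is not a sum of independent random variables. Its
law is not determined by $H$, and depends on the directions of the jumps
in an essentially arbitrary way.

In this paper we show that (i) implies (ii) in the full generality of
\cite{RS}. Infinite divisibility turns out not to be essential. If
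$\sum_k\xi_k$ is any almost surely convergent series of independent
random vectors in a separable Banach space, then
\begin{equation} \label{e:summax}
\Bigl\|\sum_k\xi_k\Bigr\| \ \text{ is subexponential}
\quad\Longleftrightarrow\quad
\sup_k\|\xi_k\| \ \text{ is subexponential,}
\end{equation}
and in that case the two random variables have equivalent tails. Nothing
is assumed about the individual terms, which need not be identically
distributed, centered or long-tailed. One may view \eqref{e:summax} as an
exact tail version of the theorem of Hoffmann-J{\o}rgensen \cite{HJ}
that the sum and the largest term have the same finite moments. We also
show that these results are sharp in two respects. Condition (iii) can be
added to the equivalence only if the sets $\{\varphi>t\}$ are
half-spaces, and subexponential tails cannot be replaced by long tails.

Section \ref{sec:review} recalls what we need about subexponential tails
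and derives one estimate from it. Section \ref{sec:previous} describes
the earlier results beyond the half-line, and gives two examples of how
the one-dimensional theory breaks down. The main theorems are stated and
proved in Section \ref{sec:main}. Section \ref{sec:appl} applies them to
L\'evy processes, convolution roots and multivariate ruin.

\section{A review of subexponential tails}
\label{sec:review}

By a \emph{tail} we mean a nonincreasing right-continuous function that
is finite for large $t$ and tends to $0$ as $t\to\infty$. We write
$K\in\scrS$ if $K(t)=P(Y>t)$ for all large $t$, where the law of
$Y\geq 0$ satisfies \eqref{e:def}. A real random variable is called
subexponential if its right tail is in $\scrS$. A positive tail $K$ is
\emph{long-tailed}, written $K\in\scrL$, if $K(t+a)\sim K(t)$ for every
real $a$. Unless stated otherwise, asymptotic relations refer to
$t\to\infty$. For a distribution function $F$ we put $\bar F=1-F$.

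The following facts are standard; see \cite{EGV} and \cite{FKZ}.
\begin{enumerate}
\item[(F1)] $\scrS\subset\scrL$. If $K\in\scrL$, then
  $e^{-\delta t}=o(K(t))$ for every $\delta>0$.
\item[(F2)] If $K\in\scrS$ and a tail $H$ satisfies $H\sim cK$ with
  $0<c<\infty$, then $H\in\scrS$.
\item[(F3)] Let $Y_1,Y_2,\ldots$ be i.i.d., nonnegative and
  subexponential. Let $N$ be an independent nonnegative integer valued
  random variable with $EN>0$ and
  \begin{equation} \label{e:N}
  E\tau^N<\infty \quad\text{for some $\tau>1$.}
  \end{equation}
  Then $P(Y_1+\ldots+Y_N>t)\sim EN\,P(Y_1>t)$.
\end{enumerate}
Three further facts are used only in examples and applications.
\begin{enumerate}
\item[(F4)] If $K\in\scrS$, $H\in\scrL$, and $H/K$ is eventually bounded
  away from $0$ and $\infty$, then $H\in\scrS$; see \cite{Kl}.
\item[(F5)] The product of a nonnegative subexponential random variable
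  and an independent bounded positive random variable is
  subexponential; see Corollary 2.5 in \cite{CS}.
\item[(F6)] There are subexponential laws $F_1,F_2$ on $[0,\infty)$ with
  $\bar F_1+\bar F_2\notin\scrS$. Indeed, Leslie \cite{Le} constructed
  such laws with a convolution that is not subexponential, and the two
  properties are equivalent by Theorem 2 in \cite{EG}.
\end{enumerate}

When we prove that (i) implies (ii), the terms of the sum will not yet be
known to be subexponential. We will only have a subexponential upper
bound for their tails. The next lemma is a form of the single big jump
principle that needs no more than that. For a finite family of
nonnegative numbers, let $\Sigma$ denote their sum, and let $\Sigma'$
denote the sum after a largest term is removed. Since $\Sigma'$ is the
minimum of the sums with one term omitted, both $\Sigma$ and $\Sigma'$
are nondecreasing functions of each term.

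\begin{lemma} \label{l:second}
Let $K\in\scrS$. Let $N,V,Y_1,Y_2,\ldots$ be independent, where $N$
satisfies \eqref{e:N}, $V\geq0$, and the $Y_i\geq0$ are identically
distributed. Assume that $P(V>t)=O(K(t))$ and $P(Y_1>t)=O(K(t))$. Then,
for the family $V,Y_1,\ldots,Y_N$,
\begin{equation} \label{e:second}
\lim_{a\to\infty}\limsup_{t\to\infty}
\frac{P(\Sigma>t,\ \Sigma'>a)}{K(t)}=0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $C$ and $t_1>0$ such that $CK(t_1)\leq1$, and such that the tails
of $V$ and $Y_1$ are at most $CK(t)$ for $t\geq t_1$. Let $F$ be the law
with $\bar F(t)=1$ for $t<t_1$ and $\bar F(t)=CK(t)$ for $t\geq t_1$. It
is subexponential by (F2), and it stochastically dominates the laws of
$V$ and $Y_1$. The event in \eqref{e:second} is increasing, so we may
assume that all $N+1$ terms have the law $F$. By (F3),
\begin{equation} \label{e:total}
P(\Sigma>t)\sim \bar F(t)\sum_{n\geq0}(n+1)P(N=n).
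\end{equation}
Let $t\geq a$. Consider the events that $N=n$, that a specified one of
the $n+1$ terms exceeds $t$, and that the other $n$ terms add up to at
most $a$. These events are disjoint, and hence
$$
P(\Sigma>t,\ \Sigma'\leq a)\geq
\bar F(t)\sum_{n\geq0}(n+1)P(N=n)F^{*n}(a).
$$
Subtracting this from \eqref{e:total} shows that the upper limit in
\eqref{e:second} is at most
$$
C\sum_{n\geq0}(n+1)P(N=n)\bigl(1-F^{*n}(a)\bigr).
$$
This tends to $0$ as $a\to\infty$ by dominated convergence.
\end{proof}

\section{Existing results beyond the half-line}
\label{sec:previous}

The theorem of \cite{EGV} was extended to the right tail of a real
infinitely divisible random variable by Pakes \cite{Pa} and Watanabe
\cite{Wa}. Willekens \cite{Wi} treated the supremum of a real L\'evy
process over a bounded interval. These results still concern a single
direction on the line. So do the results in \cite{EG} and \cite{FKZ} on
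finite sums of terms with different long-tailed distributions.

In $\bbr^d$, Hult and Lindskog \cite{HL} proved that an infinitely
divisible law is multivariate regularly varying if and only if its
L\'evy measure is. Here the tails are power-like, and the direction of a
large jump is required to have a limit law. Samorodnitsky and Sun
\cite{SS} called a law $F$ on $\bbr^d$ subexponential on a set $A$,
written $F\in\scrS_A$, if $u\mapsto F(uA)$ is in $\scrS$. Their sets $A$
are open and increasing, have a convex complement, and do not have the
origin in their closure. They wrote $uA$ as $\{\varphi>u\}$ for a
sublinear $\varphi$, and bounded $\varphi$ of a sum by a sum of
independent real random variables. This comparison, which is also central
in \cite{RS}, is how we will bring in Lemma \ref{l:second}. The class
$\scrS_A$ has become a standard hypothesis on claim sizes; see, for
example, \cite{KPX} and \cite{KPY}. It is used there as a sufficient
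condition.

The most general direct result is that of \cite{RS}, and we adopt its
setting. Let $T$ be a countable set, and give $\bbr^T$ the product
topology and $\sigma$-field. Let $q:\bbr^T\to[0,\infty]$ be a lower
semicontinuous \emph{pseudonorm}, which means that
$$
q(0)=0,\qquad q(x+y)\leq q(x)+q(y),\qquad
q(cx)\leq q(x)\ \text{ for $|c|\leq1$.}
$$
Let $\varphi:\bbr^T\to(-\infty,\infty]$ be a measurable function such
that
\begin{equation} \label{e:phi}
\varphi(x+y)\leq\varphi(x)+\varphi(y), \qquad |\varphi(x)|\leq q(x).
\end{equation}
The main example is $\varphi(x)=\sup_{j\in T}x_j$ with
$q(x)=\sup_{j\in T}|x_j|$. It is shown in \cite{RS} that, if $X$ is an
infinitely divisible process on $T$ with $q(X)<\infty$ a.s., and the tail
$H$ in \eqref{e:GH} is in $\scrS$, then $G\sim H$. We will use two
auxiliary facts from Section 2 of that paper. Both assume that
$q(X)<\infty$ a.s.
\begin{enumerate}
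\item[(R1)] There is $r>0$ such that $\nu(q>r)<\infty$.
\item[(R2)] If $\nu(q>r)=0$ for some $r>0$, then
  $Ee^{\delta q(X)}<\infty$ for some $\delta>0$.
\end{enumerate}

\begin{remark} \label{r:banach}
This setting includes every continuous sublinear function
$\varphi:B\to[0,\infty)$ on a separable Banach space $B$, and in
particular the norm. Applying the Hahn--Banach theorem at the points of a
countable dense set gives $\varphi=\sup_j\ell_j$ for a bounded sequence
$(\ell_j)$ in $B^*$. The linear map $x\mapsto(\ell_j(x))$ takes $B$ to
$\bbr^{\bbn}$ and $\varphi$ to the supremum, and $\sup_j|\ell_j(x)|$ is
at most a constant multiple of $\|x\|$.
\end{remark}

One might try to obtain the converse from the one-dimensional theorem,
either through linear projections or through condition (iii). The next
example shows that neither of these characterizes subexponentiality of a
norm. It uses Leslie's laws in the same way as an example in \cite{SS}.

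\begin{example} \label{ex:leslie}
Let $U_1,U_2$ be independent compound Poisson random variables with rate
$1$ and with the jump laws $F_1,F_2$ of (F6). For $c,a>0$,
$$
P(U_1>t+a)P(cU_2\leq a)\leq P(U_1-cU_2>t)\leq P(U_1>t).
$$
By (F1) and (F3), and by symmetry,
\begin{equation} \label{e:leslie}
P(U_1-cU_2>t)\sim\bar F_1(t), \qquad P(U_2-cU_1>t)\sim\bar F_2(t).
\end{equation}
Let $X=U_1-U_2$ and $\varphi(x)=|x|$. Then $X$ and $-X$ are both
subexponential, and $G\sim H=\bar F_1+\bar F_2\in\scrL$. Nevertheless,
neither $G$ nor $H$ is in $\scrS$.
\end{example}

The second example shows that the directions of the jumps can destroy
regularity of $H$. This has no counterpart on the half-line, where
$\scrL$ is closed under convolution \cite{EG}.

\begin{example} \label{ex:long}
We construct a compound Poisson vector in $[0,\infty)^3$ such that, for
the maximum norm, $H\in\scrL$ and $G\notin\scrL$.

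Let $s_n=2^{n^2}$ and $p_n=\exp(-2^n)$, $n\geq1$, so that
$p_{n+1}=p_n^2$. Put $H=p_1$ on $[0,s_1]$. On $[s_n,3s_n/2]$ let $\log H$
decrease linearly from $\log p_n$ to $\log p_{n+1}$, and on
$[3s_n/2,s_{n+1}]$ let $H$ be constant. The slopes of $\log H$ tend to
$0$, so $H\in\scrL$. Take a Poisson process of sizes $y$ whose intensity
has the tail $H$. We say that $y\in(s_n,3s_n/2]$ has level $n$, and we
turn it into the jump $(s_n,y,0)$ or $(s_n,0,y)$, with probability $1/2$
each. The norm of the jump is $y$. Let $X$ be the sum of all the jumps.

If there are exactly two jumps, both of level $n$ and of different types,
then $\|X\|=2s_n$. Hence
$$
P(\|X\|=2s_n)\geq \tfrac14\,e^{-p_1}(p_n-p_{n+1})^2 .
$$
On the other hand, $\|X\|\geq2s_n$ requires a jump of level above $n$, or
two jumps of level $n$, or jumps of lower levels whose norms add up to at
least $s_n/2$. Each of the first two events has probability at most
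$p_n^2$. For $n\geq4$ the third requires at least
$s_n/(3s_{n-1})\geq2^{n+1}$ jumps. The number of jumps is Poisson, so by
the exponential Markov inequality this has probability
$O(\exp(-2^{n+1}))=O(p_n^2)$. Therefore
$$
\liminf_{n\to\infty}\frac{P(\|X\|=2s_n)}{P(\|X\|\geq 2s_n)}>0,
$$
and $G$ is not long-tailed.
\end{example}

\section{Subexponential Functionals of Sums}
\label{sec:main}

Throughout this section $q$ and $\varphi$ are as in \eqref{e:phi}.
Applying subadditivity to $x+y$ and to $(x+y)-y$ gives
\begin{equation} \label{e:lip}
|\varphi(x+y)-\varphi(x)|\leq q(y)
\quad\text{whenever $q(x),q(y)<\infty$.}
\end{equation}

We first isolate two inequalities between $G$ and $H$ which together
force the equivalence. The first concerns increments, and not only tails.
It lets us pass smoothness from $G$ to $H$, as is done for convolution
roots on the half-line in \cite{EGV}. The second gains from the fact
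that its error term may be measured by any subexponential majorant of
$H$, including $G$ itself. We put $G(\infty)=H(\infty)=0$.

\begin{proposition} \label{pr:criterion}
Let $G$ and $H$ be tails with the following two properties.
\begin{enumerate}
\item[(A)] For every $\vep\in(0,1)$ there is $a>0$ such that, for all
  $a\leq s<t\leq\infty$,
  $$
  G(s-a)-G(t+a)\geq(1-\vep)\bigl(H(s)-H(t)\bigr).
  $$
\item[(B)] For every $K\in\scrS$ with $H=O(K)$ and every $\vep\in(0,1)$
  there is $a>0$ such that, for all large $t$,
  $$
  G(t)\leq H(t-a)+\vep K(t).
  $$
\end{enumerate}
Then $G\in\scrS$ if and only if $H\in\scrS$, and in that case $G\sim H$.
\end{proposition}

\begin{proof}
Taking an infinite right endpoint in (A), we see that for every $\vep$
there is $a$ such that
\begin{equation} \label{e:lower}
G(t)\geq(1-\vep)H(t+a), \quad t\geq0.
\end{equation}
Suppose that $H\in\scrS$. Then \eqref{e:lower}, (B) with $K=H$, and (F1)
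give $G\sim H$. By (F2), $G\in\scrS$.

Suppose now that $G\in\scrS$. Let $b$ be the constant in (A) for
$\vep=1/2$. Then $H(t)\leq2G(t-b)$ for $t\geq b$, so $H=O(G)$ by (F1).
Furthermore, for each fixed $a>0$ and all large $t$,
$$
H(t-a)-H(t+a)\leq2\bigl(G(t-a-b)-G(t+a+b)\bigr).
$$
Since $G\in\scrL$, the right hand side is $o(G(t))$. Hence
\begin{equation} \label{e:flat}
H(t\pm a)=H(t)+o(G(t)) \quad\text{for every $a>0$.}
\end{equation}
As $H=O(G)$, we may use (B) with $K=G$. Together with \eqref{e:flat} it
gives
$$
(1-\vep)G(t)\leq H(t)+o(G(t)),
$$
while \eqref{e:lower} and \eqref{e:flat} give
$$
(1-\vep)H(t)\leq G(t)+o(G(t)).
$$
Letting $\vep\to0$ we obtain $H\sim G$, and $H\in\scrS$ by (F2).
\end{proof}

We begin with a random number of identically distributed terms, perturbed
by a light tailed one.

\begin{theorem} \label{t:random}
Let $Z,\eta_1,\eta_2,\ldots$ be independent random elements of $\bbr^T$.
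Assume that the $\eta_i$ are identically distributed, that
$q(\eta_1)<\infty$ a.s., and that $Ee^{\delta q(Z)}<\infty$ for some
$\delta>0$. Let $N$ be independent of them, with $EN>0$, and let it
satisfy \eqref{e:N}. Put $X=Z+\eta_1+\ldots+\eta_N$. Then $\varphi(X)$ is
subexponential if and only if $\varphi(\eta_1)$ is subexponential, and in
that case
$$
P(\varphi(X)>t)\sim EN\,P(\varphi(\eta_1)>t).
$$
\end{theorem}

\begin{proof}
We check the conditions of Proposition \ref{pr:criterion} for
$G(t)=P(\varphi(X)>t)$ and $H(t)=EN\,P(\varphi(\eta_1)>t)$.

Let $0<a\leq s<t\leq\infty$. For $1\leq i\leq n$ consider the event
$$
E_{n,i}=\Bigl\{N=n,\ \ s<\varphi(\eta_i)\leq t,\ \
q(Z)+\sum_{j\leq n,\,j\neq i}q(\eta_j)\leq a\Bigr\}.
$$
These events are disjoint, because on $E_{n,i}$ we have
$\varphi(\eta_j)\leq a\leq s$ for all $j\leq n$ other than $i$. By
\eqref{e:lip}, each of them implies $s-a<\varphi(X)\leq t+a$. Therefore
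$G(s-a)-G(t+a)$ is at least
$$
P\bigl(s<\varphi(\eta_1)\leq t\bigr)\sum_{n\geq1}nP(N=n)\,
P\Bigl(q(Z)+\sum_{j<n}q(\eta_j)\leq a\Bigr).
$$
The series does not depend on $s$ or $t$, and it increases to $EN$ as
$a\to\infty$. This proves (A).

Next, let $K\in\scrS$ satisfy $H=O(K)$. Put $V=q(Z)$ and
$Y_i=\max(\varphi(\eta_i),0)$. By (F1), $P(V>t-a)=o(K(t))$ for each $a$,
so Lemma \ref{l:second} applies to the family $V,Y_1,\ldots,Y_N$. By
\eqref{e:phi}, $\varphi(X)\leq\Sigma$. If $\Sigma>t$ and $\Sigma'\leq a$,
then the largest term exceeds $t-a$. Hence, for $t>a$,
$$
G(t)\leq P(V>t-a)+H(t-a)+P(\Sigma>t,\ \Sigma'>a).
$$
By Lemma \ref{l:second}, this gives (B) when $a$ is large enough.
\end{proof}

\begin{remark} \label{r:groups}
Condition \eqref{e:N} cannot simply be dropped. If $\eta_i=1$ on the real
line and $N$ is subexponential, then the sum is subexponential and its
terms are not.

When $Z=0$, the proof does not use commutativity. It applies in any group
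with measurable subadditive functions $\varphi$ and $q$ such that
$|\varphi|\leq q$ and $q(x^{-1})=q(x)$, since then
$|\varphi(yxz)-\varphi(x)|\leq q(y)+q(z)$. For example, take i.i.d.
invertible matrices $M_i$, with $\varphi(M)=\log\|M\|$ and
$q(M)=\max(\log\|M\|,\log\|M^{-1}\|)$ for an operator norm. Then
$\log\|M_1\cdots M_N\|$ is subexponential if and only if $\log\|M_1\|$ is.
\end{remark}

We can now answer the question raised in the introduction. In the
following theorem the sufficiency of $H\in\scrS$ is the result of
\cite{RS}, and the necessity is new.

\begin{theorem} \label{t:id}
Let $X$ be an infinitely divisible process on $T$ with L\'evy measure
$\nu$, and assume that $q(X)<\infty$ a.s. Then $\varphi(X)$ is
subexponential if and only if the function $H(t)=\nu(\varphi>t)$ is in
$\scrS$. In that case
$$
P(\varphi(X)>t)\sim H(t).
$$
\end{theorem}

\begin{proof}
By (R1), choose $r$ with $\lambda=\nu(q>r)<\infty$. If $\lambda=0$, then
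$H(t)=0$ for $t\geq r$, and $q(X)$ has an exponential moment by (R2). In
this case neither tail is subexponential.

Let $\lambda>0$. Splitting the L\'evy measure, we may write
$X=Z+\eta_1+\ldots+\eta_N$ in law, with all the ingredients independent.
Here $N$ is Poisson with mean $\lambda$, the $\eta_i$ have the law
$\lambda^{-1}\nu(\,\cdot\cap\{q>r\})$, and $Z$ is infinitely divisible
with the L\'evy measure $\nu(\,\cdot\cap\{q\leq r\})$. Conditioning on
$N=0$ shows that $q(Z)<\infty$ a.s., and conditioning on $N=1$ then shows
that $q(\eta_1)<\infty$ a.s. By (R2), $q(Z)$ has an exponential moment.
Since $\varphi\leq q$, we have $H(t)=\lambda P(\varphi(\eta_1)>t)$ for
$t\geq r$. It remains to apply Theorem \ref{t:random} and (F2).
\end{proof}

\begin{remark}
Theorem \ref{t:id} yields the same equivalence for every subclass of
$\scrS$ that is closed under tail equivalence. For instance, the norm of
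an infinitely divisible vector in a separable Banach space has a
regularly varying tail if and only if $\nu(\|x\|>t)$ is regularly
varying. In contrast with \cite{HL}, the directions of the large jumps
need not converge.
\end{remark}

We turn to series whose terms have different distributions. The bounded
terms are handled by a classical stopping time argument, as in \cite{HJ}.

\begin{lemma} \label{l:light}
Let $\sigma_1,\sigma_2,\ldots$ be independent random elements of $\bbr^T$
with $q(\sigma_k)\leq r$, and let $U_n=\sigma_1+\ldots+\sigma_n$. If
$V=\sup_nq(U_n)$ is a.s. finite, then $Ee^{\delta V}<\infty$ for some
$\delta>0$.
\end{lemma}

\begin{proof}
Choose $b$ with $P(2V>b)\leq1/2$. Then, for every $m$,
$$
P\Bigl(\sup_{n>m}q(U_n-U_m)>b\Bigr)\leq\frac12 .
$$
For $x\geq0$, let $\tau$ be the first $n$ with $q(U_n)>x$. If
$\tau<\infty$, then $q(U_\tau)\leq x+r$. Thus $V>x+r+b$ implies that
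$\tau<\infty$ and $\sup_{n>\tau}q(U_n-U_\tau)>b$. Conditioning on $\tau$
gives $P(V>x+r+b)\leq\frac12P(V>x)$, so the tail of $V$ decays
geometrically.
\end{proof}

By Remark \ref{r:banach}, the next theorem contains \eqref{e:summax}.

\begin{theorem} \label{t:series}
Let $\xi_1,\xi_2,\ldots$ be independent random elements of $\bbr^T$.
Assume that their partial sums $S_n$ converge to $S$ coordinatewise a.s.,
and that $\sup_nq(S_n)<\infty$ a.s. The following statements are
equivalent:
\begin{enumerate}
\item[(a)] $\varphi(S)$ is subexponential;
\item[(b)] $\sup_k\varphi(\xi_k)$ is subexponential;
\item[(c)] the function $H(t)=\sum_kP(\varphi(\xi_k)>t)$ is in $\scrS$.
\end{enumerate}
If they hold, then
$$
P(\varphi(S)>t)\sim P\Bigl(\sup_k\varphi(\xi_k)>t\Bigr)\sim H(t).
$$
\end{theorem}

\begin{proof}
Let $Q=\sup_nq(S_n)$. Then $q(\xi_k)\leq2Q$ for all $k$, and $q(S)\leq Q$
by lower semicontinuity. Choose $r>0$ with $P(2Q\leq r)\geq1/2$, and put
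$$
p_k=P(q(\xi_k)>r), \qquad \lambda_k=-\log(1-p_k).
$$
Since $\prod_k(1-p_k)\geq1/2$, we have
\begin{equation} \label{e:pk}
p_k\leq\lambda_k\leq2p_k, \qquad \lambda:=\sum_k\lambda_k\leq\log2 .
\end{equation}
In particular, $H$ is finite on $[r,\infty)$, and it is a tail by
dominated convergence. Independence gives
$$
1-e^{-H(t)}\leq P\Bigl(\sup_k\varphi(\xi_k)>t\Bigr)\leq H(t),
$$
so (b) and (c) are equivalent and imply the last asymptotic relation. It
remains to check the conditions of Proposition \ref{pr:criterion} for $H$
and $G(t)=P(\varphi(S)>t)$.

Given $\vep$, choose $a\geq r$ with $P(3Q\leq a)\geq1-\vep$. The event
$$
E_k=\bigl\{q(S-\xi_k)\leq a,\ \ q(\xi_j)\leq a
\text{ for all } j\neq k\bigr\}
$$
contains $\{3Q\leq a\}$ and is independent of $\xi_k$. For
$a\leq s<t\leq\infty$, the events $E_k\cap\{s<\varphi(\xi_k)\leq t\}$ are
disjoint. By \eqref{e:lip}, each implies $s-a<\varphi(S)\leq t+a$.
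Summing their probabilities proves (A).

To prove (B), we realize the large terms as a part of a Poisson process.
Take the following independent random elements for each $k$: an element
$\sigma_k$ with the law of $\xi_k$ given $q(\xi_k)\leq r$; a Poisson
random variable $N_k$ with mean $\lambda_k$; and, if $p_k>0$, elements
$\beta_{k,1},\beta_{k,2},\ldots$ with the law of $\xi_k$ given
$q(\xi_k)>r$. Since $P(N_k\geq1)=p_k$, we may assume that
$$
\xi_k=\sigma_k \ \text{ if } N_k=0, \qquad
\xi_k=\beta_{k,1} \ \text{ if } N_k\geq1.
$$
The event that all $N_k$ vanish has positive probability and is
independent of $(\sigma_k)$. On this event the two sequences coincide.
Consequently $Z=\sum_k\sigma_k$ converges coordinatewise a.s., and
$V=\sup_nq(\sigma_1+\ldots+\sigma_n)$ is a.s. finite. By Lemma
\ref{l:light}, $V$ has an exponential moment.

Only finitely many $N_k$ are nonzero, and
$$
S=Z+\sum_{k:\,N_k\geq1}(\beta_{k,1}-\sigma_k).
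$$
With $Y_{k,i}=\max(\varphi(\beta_{k,i}),0)+r$, it follows from
\eqref{e:phi} that
\begin{equation} \label{e:upper}
\varphi(S)\leq V+\sum_{k:\,N_k\geq1}Y_{k,1}.
\end{equation}
The numbers $Y_{k,i}$, $k\geq1$, $1\leq i\leq N_k$, form a Poisson point
process of total intensity $\lambda$ that is independent of $V$. We may
therefore regard them as a Poisson number of i.i.d. random variables. By
\eqref{e:pk}, for $t\geq2r$ the intensity of $(t,\infty)$ equals
$$
\sum_{k:\,p_k>0}\frac{\lambda_k}{p_k}\,P(\varphi(\xi_k)>t-r)
\leq2H(t-r).
$$
Now let $K\in\scrS$ satisfy $H=O(K)$. By (F1), Lemma \ref{l:second}
applies to the family consisting of $V$ and all these $Y_{k,i}$. Let
$\Sigma$ and $\Sigma'$ refer to this family.

The terms in \eqref{e:upper} form a subfamily, and deleting terms does
not increase $\Sigma$ or $\Sigma'$. Hence, if $\varphi(S)>t$ and
$\Sigma'\leq a$, one of the terms in \eqref{e:upper} exceeds $t-a$. For
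$t>a+r$ this means that $V>t-a$, or that $\varphi(\xi_k)>t-a-r$ for some
$k$. Therefore
$$
G(t)\leq P(V>t-a)+H(t-a-r)+P(\Sigma>t,\ \Sigma'>a).
$$
The first term is $o(K(t))$ by (F1). By Lemma \ref{l:second}, (B) holds
with $a+r$ in place of $a$, once $a$ is large enough.
\end{proof}

\begin{remark}
The proof also shows that the two rare events are asymptotically the
same. Taking $s=t+a$ and an infinite right endpoint in the proof of (A),
we find that
$$
P\Bigl(\varphi(S)>t,\ \sup_k\varphi(\xi_k)>t\Bigr)\geq(1-\vep)H(t+a).
$$
So, whenever $\varphi(S)$ is subexponential, the symmetric difference of
$\{\varphi(S)>t\}$ and $\{\sup_k\varphi(\xi_k)>t\}$ has probability
$o(H(t))$.
\end{remark}

We close the section by determining when the third condition of
\cite{EGV} can be added to Theorem \ref{t:id}. As in \cite{Pa} and
\cite{Wa}, we include the long tail property in that condition. The
positive part of the next result is known from those papers; we give the
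short argument for completeness.

\begin{proposition} \label{pr:third}
Let $\varphi$ be a nonnegative continuous sublinear function on a
separable Banach space $B$, not identically zero. The following
statements are equivalent.
\begin{enumerate}
\item[(a)] For every infinitely divisible $X$ in $B$, the conditions
  $H\in\scrL$ and $G\sim H$ on the tails \eqref{e:GH} imply that
  $H\in\scrS$.
\item[(b)] $\varphi=\max(\ell,0)$ for some $\ell\in B^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (b), and let $H\in\scrL$ and $G\sim H$. Write
$\ell(X)=Z+Y_1+\ldots+Y_N$ in law, with independent ingredients, where
$N$ is Poisson with mean $\lambda=H(1)$ and the $Y_i>1$ have the tail
$\bar F=H/\lambda$ on $[1,\infty)$. Since
$$
G(t)\geq P(Z>-a)\,P(Y_1+\ldots+Y_N>t+a)
$$
for all $a>0$ and $t>0$, and $H\in\scrL$, we have
$$
\limsup_{t\to\infty}\sum_{n\geq1}P(N=n)\,
\frac{\overline{F^{*n}}(t)}{\bar F(t)}\leq\lambda=\sum_{n\geq1}nP(N=n).
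$$
Moreover, $\overline{F^{*n}}(t)\geq1-F(t)^n\sim n\bar F(t)$ for each $n$.
Applying Fatou's lemma to the terms with $n\neq2$ gives
$\overline{F^{*2}}\sim2\bar F$. Thus $H\in\scrS$.

Assume that (b) fails. By the Hahn--Banach theorem, $\varphi$ is the
supremum of the set $\{\ell\in B^*:\,\ell\leq\varphi\}$, which is closed,
bounded and convex and contains $0$. It is not a segment with an endpoint
at $0$, so it has nonzero elements $\ell_1,\ell_2$ that are not positive
multiples of each other. There is then $x\in B$ with
$\ell_1(x)>0>\ell_2(x)$. Hence $c_1=\varphi(x)$ and $c_2=\varphi(-x)$ are
both positive. With $U_1,U_2$ as in Example \ref{ex:leslie}, let
$$
X=(U_1/c_1-U_2/c_2)\,x .
$$
Then $H=\bar F_1+\bar F_2\in\scrL\setminus\scrS$. For $t>0$,
$$
G(t)=P\Bigl(U_1-\frac{c_1}{c_2}U_2>t\Bigr)
+P\Bigl(U_2-\frac{c_2}{c_1}U_1>t\Bigr),
$$
and so $G\sim H$ by \eqref{e:leslie}. Thus (a) fails.
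\end{proof}

\section{L\'evy Processes, Roots and Ruin}
\label{sec:appl}

In this section $\varphi$ is a nonnegative continuous sublinear function
on a separable Banach space $B$, written as $\varphi=\sup_j\ell_j$ in the
manner of Remark \ref{r:banach}.

Our first application says that subexponentiality of a L\'evy process
does not depend on the time at which it is observed, or on whether one
looks at the endpoint or at the whole path. For $B=\bbr$ and
$\varphi(x)=\max(x,0)$, see \cite{Wi}.

\begin{corollary} \label{c:levy}
Let $(L_s)$ be a L\'evy process in $B$ with c\`adl\`ag paths and L\'evy
measure $\nu$, and let $h>0$. If one of the three functions
$$
P(\varphi(L_h)>t), \qquad
P\Bigl(\sup_{s\leq h}\varphi(L_s)>t\Bigr), \qquad
h\,\nu(\varphi>t)
$$
is in $\scrS$, then all three are in $\scrS$ and are asymptotically
equivalent.
\end{corollary}

\begin{proof}
Let $D$ be a countable dense subset of $[0,h]$ that contains $h$, and let
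$T=D\times\bbn$. The process $(\ell_j(L_s))_{(s,j)\in T}$ is infinitely
divisible and a.s. bounded. Its L\'evy measure is the image of the
product of Lebesgue measure on $[0,h]$ and $\nu$ under the map
$$
(v,x)\mapsto\bigl(\ell_j(x)\one(s\geq v)\bigr)_{(s,j)\in T}.
$$
By right continuity, the two random variables in the statement are the
suprema of this process over $\{h\}\times\bbn$ and over $T$. Both suprema
take the value $\varphi(x)$ at the image of $(v,x)$. Now apply Theorem
\ref{t:id} to each of them, with $q$ the supremum norm.
\end{proof}

It was shown in \cite{EGV} that a convolution root of a subexponential
law on the half-line is subexponential. The next corollary gives the
multivariate statement, and allows unequal weights. In particular, the
classes $\scrS_A$ of \cite{SS} are closed under convolution roots.

\begin{corollary} \label{c:roots}
Let $\xi_1,\ldots,\xi_n$ be i.i.d. in $B$, and let $c_1,\ldots,c_n>0$.
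Then $\varphi(c_1\xi_1+\ldots+c_n\xi_n)$ is subexponential if and only if
$\varphi(\xi_1)$ is subexponential.
\end{corollary}

\begin{proof}
By homogeneity we may assume that $\max_ic_i=1$. Let $F$ be the law of
$\varphi(\xi_1)$. By Theorem \ref{t:series}, we have to show that
$H(t)=\sum_i\bar F(t/c_i)$ is in $\scrS$ if and only if $\bar F$ is. If
$\bar F\in\scrS$, then $H\in\scrS$ by (F5) and (F2).

Conversely, let $H\in\scrS$. We have $\bar F\leq H\leq n\bar F$ on
$[0,\infty)$. Since $\bar F$ is one of the nonincreasing terms of $H$,
$$
\bar F(t)-\bar F(t+1)\leq H(t)-H(t+1)=o(\bar F(t)).
$$
Hence $\bar F\in\scrL$, and (F4) completes the proof.
\end{proof}

Finally, we show that the hypothesis $F\in\scrS_A$ is necessary for a
subexponential ruin probability over a finite horizon. Consider an
insurer with $d$ lines of business. The claims $\eta_1,\eta_2,\ldots$ are
i.i.d. in $[0,\infty)^d$ with law $F$. They arrive according to an
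independent renewal process $(N_s)$ with positive interarrival times, and
premiums are collected at a constant vector rate $p$. As in \cite{SS},
let $A\subset\bbr^d$ be a nonempty open increasing set with a convex
complement, whose closure does not contain the origin. With initial
capital $u>0$, the probability of ruin by time $h$ is
$$
\psi(u,h)=P\Bigl(\sum_{i=1}^{N_s}\eta_i-sp\in uA
\ \text{ for some } s\leq h\Bigr).
$$

\begin{corollary} \label{c:ruin}
Assume that $EN_h>0$. Then $\psi(\cdot,h)\in\scrS$ if and only if
$F\in\scrS_A$, and in that case
$$
\psi(u,h)\sim EN_h\,F(uA) \quad\text{as $u\to\infty$.}
$$
\end{corollary}

\begin{proof}
Let $\varphi$ be the Minkowski functional of the closed convex set $A^c$,
which is a neighbourhood of the origin. It is continuous, sublinear and
nondecreasing in each coordinate, and $uA=\{\varphi>u\}$. Put
$C_s=\eta_1+\ldots+\eta_{N_s}$. Then $\psi(\cdot,h)$ is the tail of
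$W=\sup_{s\leq h}\varphi(C_s-sp)$. Since the claims are nonnegative,
$\sup_{s\leq h}\varphi(C_s)=\varphi(C_h)$, and therefore
$$
|W-\varphi(C_h)|\leq h\max\bigl(\varphi(p),\varphi(-p)\bigr).
$$
By (F1) and (F2), if either $W$ or $\varphi(C_h)$ is subexponential, then
both are, and their tails are equivalent. The renewal count $N_h$
satisfies \eqref{e:N}, so the claim follows from Theorem \ref{t:random}
with $Z=0$.
\end{proof}

\end{document}
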